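\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qu}{\mathbf{H}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stable CMC surfaces in the Berger spheres]{A short proof of the classification of stable constant mean curvature surfaces in the Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Torralbo and Urbano: in the Berger sphere $\Sp^3_\alpha$, $1/3\leq\alpha<1$, a compact orientable constant mean curvature surface is stable if and only if it is a sphere, or $\alpha=1/3$ and it is the Clifford torus. The stability of the spheres is obtained without determining them, from a harmonic Gauss map, the Gauss--Bonnet theorem and the Cauchy--Schwarz inequality. Positive genus is treated with one integral formula and the graph of the Hopf fibration.
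\end{abstract}

\maketitle

\section{Introduction}

Consider a compact orientable surface $\Sigma$ without boundary and an immersion $\Phi:\Sigma\rightarrow M$ with constant mean curvature $H$ into an oriented Riemannian $3$-manifold. If $N$ is a unit normal field and $\sigma$ is the second fundamental form, the Jacobi operator of $\Phi$ and its quadratic form are
\[
L=\Delta+q,\qquad Q(f)=\int_\Sigma(|\nabla f|^2-qf^2)\,dA,\qquad q=|\sigma|^2+\Ric(N).
\]
The immersion is called {\it stable} when $Q(f)\geq0$ for every smooth function $f$ with $\int_\Sigma f\,dA=0$.

In the simply connected space forms, only the geodesic spheres are stable, by the work of Barbosa, do Carmo and Eschenburg \cite{BC,BCE}. Among the homogeneous $3$-manifolds with a four dimensional isometry group, Souam \cite{S} dealt with the Riemannian products, and Espinar and Mira \cite{EM} have recently settled the Heisenberg group. For the Berger spheres $\Sp^3_\alpha$ with $1/3\leq\alpha<1$, Torralbo and Urbano \cite[Theorem 7]{TU} proved that the stable surfaces are exactly the constant mean curvature spheres and, when $\alpha=1/3$, the Clifford torus. The aim of this paper is to give a simpler proof of that classification (Theorem \ref{thm:main}).

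The longer half of the proof in \cite{TU} is the stability of the spheres. There the spheres are computed explicitly from the Abresch--Rosenberg differential \cite{AR}, the integrability equations of Daniel \cite{D} and a Morse function argument. Then the equation $Lf=1$ is solved in closed form, and a criterion of Koiso \cite{K} reduces the question to the sign of a transcendental function of $\alpha$ and $H$. For the other half, $\Sp^3_\alpha$ is placed in the complex projective plane, the latter is placed in $\R^8$, and harmonic vector fields are taken as test functions, following Palmer \cite{P} and Ros \cite{R1,R2}. Batista and Mendes \cite{BM} have combined the same two embeddings with conformal balancing and the Willmore functional. Their estimate for the second eigenvalue of $L$ gives another approach to positive genus, but it does not prove that the spheres are stable.

Our main simplification is in Section 4, where the spheres are shown to be stable with none of the tools just mentioned. We do not even use that they are rotational. The normal components of four Killing fields define a harmonic map into the round $3$-sphere, and in genus zero this map identifies $\Sigma$ with a great sphere. Stability becomes an inequality on the unit $2$-sphere for the functions orthogonal to a certain density. The inequality holds as soon as the density has mean at least $1$ and variance at most $2$. The first bound follows from the Gauss--Bonnet theorem and the second from $|\sigma|^2\geq2H^2$. Harmonic Gauss maps made from Killing fields appear in the work of Bittencourt and Ripoll \cite{BR} and of Ramos and Ripoll \cite{RR}, and pulling back the spherical metric is a familiar device in index problems (see \cite{MR}). That $Q$ coincides with the quadratic form of a round sphere was discovered in \cite{TU} by explicit computation.

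In positive genus (Section 6) we keep the test functions of \cite{TU} and arrive at the same inequality, so the gain here is in the computation. A first order identity (Proposition \ref{prop:harmonic}) takes the place of the Bochner formula, and the graph of the Hopf fibration (Proposition \ref{prop:embedding}) takes the place of the geometry of the complex projective plane. Section 5 deals with the Clifford torus and its finite coverings, and the last section recalls the application to the isoperimetric problem.

No result of \cite{TU} is used in the proofs. We take for granted only the curvature of $\Sp^3_\alpha$ and classical facts on compact surfaces, which are stated where they are needed.

\section{Berger spheres}

We regard $\Sp^3$ as the group of unit quaternions $p=z+jw\in\Qu$, with $z,w\in\mathbb{C}$. Let $g$ be its round metric and $V_p=pi$. The Berger sphere $\Sp^3_\alpha$ is $\Sp^3$ with the metric
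\[
\langle u,v\rangle=g(u,v)+(\alpha-1)g(u,V)g(v,V).
\]
Throughout the paper $0<\alpha<1$, and we write
\[
a=\sqrt\alpha,\qquad b=\sqrt{1-\alpha},\qquad \xi=V/a.
\]
A tangent vector splits as $v=sV+h$ with $h$ orthogonal to $V$, and then $|v|^2=a^2s^2+|h|^2$ and $\langle v,\xi\rangle=as$. The following facts are standard (see for instance \cite{D}).

\begin{enumerate}
\item Left multiplications are isometries, and $\xi$ is a unit Killing field.
\item The Hopf fibration $\Pi(p)=\frac12pi\bar p$ is a Riemannian submersion onto $\Sp^2(1/2)\subset\operatorname{Im}\Qu$. Its fibers are geodesics tangent to $\xi$.
\item If $v$ is a unit vector, then $\Ric(v)=4-2\alpha-4b^2\langle v,\xi\rangle^2$, and the plane $v^\perp$ has sectional curvature $\alpha+4b^2\langle v,\xi\rangle^2$.
\end{enumerate}

We need two ways of writing the metric as a sum of squares. The first one uses the Killing fields
\[
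Y_1=ip,\qquad Y_2=jp,\qquad Y_3=kp,\qquad Y_4=b\,\xi.
\]
Since $\{Y_1,Y_2,Y_3\}$ is orthonormal for $g$ and $\langle\,\cdot\,,v\rangle=g(\,\cdot\,,a^2sV+h)$, we have
\begin{equation}\label{eq:killing}
\sum_{n=1}^4\langle Y_n,v\rangle^2=a^4s^2+|h|^2+a^2b^2s^2=|v|^2.
\end{equation}
The second one comes from the graph of the Hopf fibration. From now on, a circle over a symmetric bilinear form on a plane denotes its trace-free part.

\begin{proposition}\label{prop:embedding}
The map $\Psi(p)=(ap,b\,\Pi(p))$ is an isometric embedding of $\Sp^3_\alpha$ in $\Qu\times\operatorname{Im}\Qu=\R^7$. If $B$ is the restriction of its second fundamental form to a tangent plane with unit normal $N$, and $C=\langle N,\xi\rangle$, then
\begin{equation}\label{eq:B}
2|\mathring B|^2=\frac{b^4}{a^2}(1-C^2)^2+8b^2(1-C^2).
\end{equation}
\end{proposition}

\begin{proof}
Under $\Psi$, left multiplication by $r\in\Sp^3$ corresponds to the orthogonal map $(x,y)\mapsto(rx,ry\bar r)$, so we may work at $p=1$. There $v=si+h$, where $h\in\operatorname{span}\{j,k\}$ anticommutes with $i$. The curve $\gamma(t)=\Psi(e^{tv})$ satisfies
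\begin{align*}
\gamma'(0)&=\bigl(av,\tfrac b2[v,i]\bigr)=(av,\,b\,hi),\\
\gamma''(0)&=\bigl(av^2,\,b[v,hi]\bigr)=\bigl(-a(s^2+|h|^2),\,2b(sh-|h|^2i)\bigr).
\end{align*}
Thus $|d\Psi(v)|^2=a^2s^2+|h|^2=|v|^2$, and $\Psi$ is isometric.

Interchanging the two entries of $d\Psi(v)$ gives another linear isometry, $Pv=(b\,hi,av)$. Its image is normal to $\Psi$, because $h\mapsto hi$ is skew-symmetric. The vectors $\eta=(1,0)$ and $Z=(a,2bi)$ are also normal, and $\eta\perp Pv$. Substituting $|h|^2=|v|^2-a^2s^2$, we can write
\[
\gamma''(0)=-|v|^2Z-ab^2s^2\eta+2abs\,Pv-2b^2s\,(a\,hi,-bh).
\]
The last vector is $d\Psi(hi)$, which is tangent. Hence
\[
B(v,v)=-|v|^2Z-\frac{b^2}{a}\langle v,\xi\rangle^2\eta+2b\langle v,\xi\rangle Pv.
\]
Choose an orthonormal basis $\{e_1,e_2\}$ of $N^\perp$ with $e_2\perp\xi$, so that $x=\langle e_1,\xi\rangle$ satisfies $x^2=1-C^2$. Then
\[
B(e_1,e_1)-B(e_2,e_2)=-\frac{b^2}{a}x^2\eta+2bx\,Pe_1,\qquad 2B(e_1,e_2)=2bx\,Pe_2,
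\]
and $2|\mathring B|^2$ is the sum of the squared lengths of these two vectors.
\end{proof}

\begin{remark}
Up to a rigid motion, $\Psi$ is the composition of the two embeddings used in \cite{TU,BM}, whose image lies in a hyperplane of $\R^8$. We will not need this fact.
\end{remark}

\section{Surfaces in the Berger spheres}

Let $\Phi:\Sigma\rightarrow\Sp^3_\alpha$ be an immersion of a compact oriented surface with constant mean curvature $H$ and Gauss curvature $K$, and let $C=\langle N,\xi\rangle$. As $|\sigma|^2=|\mathring\sigma|^2+2H^2$, property (3) and the Gauss equation give
\begin{align}
q&=|\mathring\sigma|^2+2(H^2+2-\alpha)-4b^2C^2,\label{eq:q}\\
q+2K&=4(H^2+1+b^2C^2).\label{eq:gauss}
\end{align}
In particular $q\geq2\alpha>0$.

We define the {\it Gauss map} of $\Phi$ by
\[
G=\bigl(\langle Y_1,N\rangle,\dots,\langle Y_4,N\rangle\bigr):\Sigma\rightarrow\R^4.
\]
It satisfies
\begin{equation}\label{eq:G}
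|G|=1,\qquad \Delta G+qG=0,\qquad \int_\Sigma G\,dA=0.
\end{equation}
The first equation is \eqref{eq:killing}. The second holds because the flow of a Killing field preserves the mean curvature, so that its normal component lies in the kernel of $L$. For the third, the contraction of the volume form with $Y_n$ is a closed $2$-form on $\Sp^3$, hence exact, and its pullback to $\Sigma$ is $\pm\langle Y_n,N\rangle\,dA$.

Let $J$ be the rotation by $\pi/2$ in $T\Sigma$. A vector field $X$ on $\Sigma$ is {\it harmonic} if $X$ and $JX$ are divergence free or, equivalently, if $\nabla X$ is symmetric and trace-free. These fields are dual to the real parts of the holomorphic $1$-forms. So a connected surface of positive genus carries one with only finitely many zeros.

\begin{proposition}\label{prop:harmonic}
Let $X$ be a harmonic vector field and $\psi\in C^\infty(\Sigma)$. Then $f=\langle X,\nabla\psi\rangle$ and $f^*=\langle JX,\nabla\psi\rangle$ have integral zero, and
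\[
Q(f)+Q(f^*)=\int_\Sigma\bigl(2|\mathring E|^2-q|\nabla\psi|^2\bigr)|X|^2\,dA,
\]
where $E$ is the Hessian of $\psi$.
\end{proposition}

\begin{proof}
The functions $f$ and $f^*$ are the divergences of $\psi X$ and $\psi JX$, so their integrals vanish. Symmetric trace-free endomorphisms anticommute with $J$. Hence, writing $D=\nabla X$,
\[
\nabla f=D\nabla\psi+EX,\qquad \nabla f^*=JD\nabla\psi+EJX,
\]
and $\nabla f+J\nabla f^*=(E+JEJ)X=2\mathring EX$. The field $J\nabla f^*$ is divergence free, so it is $L^2$-orthogonal to $\nabla f$. Therefore
\[
\int_\Sigma(|\nabla f|^2+|\nabla f^*|^2)\,dA=\int_\Sigma4|\mathring EX|^2\,dA=\int_\Sigma2|\mathring E|^2|X|^2\,dA.
\]
Finally, $f^2+(f^*)^2=|\nabla\psi|^2|X|^2$.
\end{proof}

\section{Stability of the spheres}

\begin{theorem}\label{thm:spheres}
If $1/3\leq\alpha<1$, every constant mean curvature immersion of a sphere $\Sigma$ in $\Sp^3_\alpha$ is stable.
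\end{theorem}

\begin{proof}
We first prove the following claim.

\begin{quote}
{\em The Gauss map is an isometry from $\Sigma$, with the metric $ds_0^2=\frac q2\,ds^2$, onto a great sphere of the round $\Sp^3$.}
\end{quote}

This is the classical argument of Hopf and Almgren \cite{Al}, based on the fact that a holomorphic quadratic differential on a sphere is zero. Let $z$ be a conformal parameter. By \eqref{eq:G}, $G_{z\bar z}$ is parallel to $G$ and so orthogonal to $G_z$. Hence $(G_z\cdot G_z)\,dz^2$ is holomorphic, and it vanishes. Moreover $\Delta|G|^2=0$ gives $|\nabla G|^2=q>0$. Thus $G$ is a conformal harmonic immersion, that is, a minimal immersion in the round $\Sp^3$, with induced metric $ds_0^2$. By the Codazzi equation its Hopf differential is holomorphic, so $G$ is totally geodesic. Then $G$ is a covering of a great sphere, hence a diffeomorphism onto it, and the claim follows.

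We identify $\Sigma$ with this unit sphere and write $[f]=\frac1{4\pi}\int_\Sigma f\,dA_0$. We also put
\[
\mu=H^2+2-\alpha,\qquad \rho=\frac{2\mu}{q},\qquad\text{so that}\qquad \rho\,dA_0=\mu\,dA.
\]
By the conformal invariance of the Dirichlet integral,
\[
Q(f)=4\pi\bigl[\,|\nabla_0f|^2-2f^2\,\bigr],
\]
and the condition $\int_\Sigma f\,dA=0$ reads $[\rho f]=0$. The components of $G$ span the linear functions on the sphere, so by \eqref{eq:G} every linear function satisfies this condition. The only other information that we need about $\rho$ is
\begin{equation}\label{eq:rho}
[\rho]\geq1,\qquad \bigl[(\rho-[\rho])^2\bigr]\leq2.
\end{equation}

To prove the first inequality, we note that $q+2K\leq4\mu$ by \eqref{eq:gauss}. The claim gives $\int_\Sigma q\,dA=8\pi$, and the Gauss--Bonnet theorem gives $\int_\Sigma 2K\,dA=8\pi$. Hence $[\rho]=\mu\Area(\Sigma)/4\pi\geq1$.

For the second one, $C=G_4/b$ is a linear function with $|C|\leq1$. So $C^2\leq t^2$, where $t$ is the height function in some unit direction. As $\alpha\geq1/3$, we have $\mu\geq2-\alpha\geq\frac52b^2$, and \eqref{eq:q} yields $q\geq2\mu(1-\frac45t^2)$. Thus
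\[
0<\rho\leq\frac5{5-4t^2},\qquad\text{and so}\qquad \rho(\rho-1)\leq\frac{20t^2}{(5-4t^2)^2}\leq\frac{20|t|}{(5-4t^2)^2}.
\]
On the unit sphere $|t|$ is uniformly distributed in the unit interval. Using $[\rho]\geq1$, we get
\[
[\rho^2]-[\rho]^2\leq[\rho(\rho-1)]\leq\int_0^1\frac{20t}{(5-4t^2)^2}\,dt=2,
\]
which completes the proof of \eqref{eq:rho}.

Now let $[\rho f]=0$. Write $f=c+f_1+f_2$, where $c$ is constant, $f_1$ is linear and $f_2$ is orthogonal in $L^2(dA_0)$ to the constants and to the linear functions. Since $[\rho f_1]=0$ and $[f_2]=0$, we have $c[\rho]=-[(\rho-[\rho])f_2]$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality, $c^2\leq2[f_2^2]$. The first three distinct eigenvalues of the unit sphere are $0$, $2$ and $6$, and therefore
\[
\frac{Q(f)}{4\pi}\geq-2c^2+4[f_2^2]\geq0.\qedhere
\]
\end{proof}

\begin{remark}
The bounds \eqref{eq:rho} are not sharp. The explicit computation of \cite[Theorem 2]{TU} also decides which spheres are stable for $\alpha$ outside the range of the classification, and it finds unstable ones when $\alpha<\alpha_0\approx0.121$. That separate result is neither used nor reproved here.
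\end{remark}

\section{The Clifford torus and its coverings}

Suppose that $\Sigma$ is connected and $C\equiv0$. Then $\xi$ is tangent to $\Sigma$, so the surface is locally the preimage under $\Pi$ of a curve. By property (2), the geodesic curvature of this curve is $\pm2H$. In particular the Clifford torus
\[
\T=\{z+jw\in\Sp^3\,|\,|z|=|w|\},
\]
which is the preimage of a great circle, is minimal.

Conversely, if $C\equiv0$ and $H=0$, then $\Pi\circ\Phi$ maps a neighborhood of each point onto an arc of a great circle, and by connectedness this circle is always the same. Left multiplications induce all the rotations of $\Sp^2(1/2)$. So, up to a congruence, $\Phi$ is a local isometry of the compact surface $\Sigma$ into $\T$, that is, a finite covering of $\T$.

\begin{proposition}\label{prop:torus}
A connected finite covering of $\T\subset\Sp^3_{1/3}$ is stable if and only if it has one sheet.
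\end{proposition}

\begin{proof}
In the parametrization $(z,w)=(e^{ix},e^{iy})/\sqrt2$, the induced metric is the flat metric $\frac13(dx^2-dx\,dy+dy^2)$. By \eqref{eq:gauss}, $q=4$. So stability means that the first positive eigenvalue of $-\Delta$ is at least $4$.

The covering is $\R^2/2\pi\Gamma$ for some lattice $\Gamma\subset\Z^2$. Its eigenfunctions are $e^{i(mx+ny)}$, with $(m,n)$ in the dual lattice $\Gamma^*\supset\Z^2$, and its eigenvalues are $4(m^2+mn+n^2)$. If $\Gamma=\Z^2$, the positive ones are at least $4$. Otherwise $\Gamma^*$ contains a point outside $\Z^2$ and, after subtracting an integer vector, a nonzero point with $|m|,|n|\leq1/2$. The corresponding eigenvalue is positive and at most $3$.
\end{proof}

\section{Classification of the compact stable surfaces}

\begin{theorem}[Torralbo and Urbano]\label{thm:main}
Let $1/3\leq\alpha<1$. A constant mean curvature immersion $\Phi:\Sigma\rightarrow\Sp^3_\alpha$ of a compact orientable surface is stable if and only if one of the following holds:
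\begin{enumerate}
\item $\Sigma$ is a sphere;
\item $\alpha=1/3$ and, up to a congruence, $\Phi$ is an embedding onto the Clifford torus.
\end{enumerate}
\end{theorem}

\begin{proof}
These surfaces are stable by Theorem \ref{thm:spheres} and Proposition \ref{prop:torus}.

Conversely, let $\Phi$ be stable. Then $\Sigma$ is connected, because $q>0$ makes $Q$ negative on every nonzero locally constant function. Suppose that $\Sigma$ is not a sphere, and let $X$ be a harmonic vector field with finitely many zeros.

We apply Proposition \ref{prop:harmonic} to the seven coordinates $\psi_n$ of the isometric immersion $\Psi\circ\Phi$. The Hessian of $\Psi\circ\Phi$ is its second fundamental form, which is the orthogonal sum of $\sigma$ and $B$. So the Hessians $E_n$ of the $\psi_n$ satisfy $\sum_n|\mathring E_n|^2=|\mathring\sigma|^2+|\mathring B|^2$, while $\sum_n|\nabla\psi_n|^2=2$. Adding the seven formulas and using stability, \eqref{eq:B} and \eqref{eq:q}, we obtain
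\begin{align*}
0&\leq\int_\Sigma\bigl(2|\mathring\sigma|^2+2|\mathring B|^2-2q\bigr)|X|^2\,dA\\
&=\int_\Sigma\Bigl(\frac{(1-\alpha)^2}{\alpha}(1-C^2)^2-4\alpha-4H^2\Bigr)|X|^2\,dA.
\end{align*}
As $1-\alpha\leq2\alpha$, the last integrand is nowhere positive, and so it vanishes identically. This forces $\alpha=1/3$, $H=0$ and $C\equiv0$. By Section 5, $\Phi$ is congruent to a finite covering of $\T$, and by Proposition \ref{prop:torus} this covering has one sheet.
\end{proof}

\section{The isoperimetric problem}

In a compact Riemannian $3$-manifold, regions of least boundary area exist for every prescribed volume, and their boundaries are smooth embedded stable constant mean curvature surfaces (see \cite{Mo}). As in \cite{TU}, the classification has the following consequence.

\begin{quote}
{\em For $1/3\leq\alpha<1$, every isoperimetric region of $\Sp^3_\alpha$ is bounded by a constant mean curvature sphere.}
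\end{quote}

Only the Clifford torus in $\Sp^3_{1/3}$ has to be discarded. It bisects the volume and has area $2\pi^2/\sqrt3$. The equator $\{\operatorname{Re}p=0\}$ also bisects the volume. Its area element is $\sqrt{(1+2t^2)/3}$ times the round one, where $t$ is the $i$-coordinate of $p$. Since $t^2$ has mean $1/3$, the Cauchy--Schwarz inequality bounds its area by $4\pi\sqrt5/3$, which is less than $2\pi^2/\sqrt3$.

\end{document}
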